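\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{Classification and Stability of Spikes for a Crime Hotspot Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional crime hotspot model of Short, Bertozzi and
Brantingham, in the regime where Berestycki, Wei and Winter constructed
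symmetric spikes and one asymmetric pair. For constant coefficients and every
$K$ we classify the large steady states with $K$ spikes. They are built from

(i) large and small spikes, in any number and any order;

(ii) clusters of spikes at mutual distance about $3\ep\log(1/\ep)$, in the
interior or at the boundary.

Except for finitely many values of one parameter, these steady states
correspond bijectively to the critical points of explicit functions, and we
give a formula for the number of unstable eigenvalues of each of them. The
proofs cut the interval at the spikes and match an almost conserved energy.

In the anisotropic case we construct any number of spikes. We also show that
interior spikes must sit at critical points of the intrinsic attractiveness,
which corrects an earlier statement.
\end{abstract}

\section{Introduction: The problem and earlier work}

Burglaries tend to concentrate in small areas called hotspots. A
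reaction-diffusion description of this effect was developed by Short et al.\
\cite{s08} and by Short, Bertozzi and Brantingham \cite{sbb}. On the interval
$(-L,L)$ it takes the form
\[
A_t=\ep^2A_{xx}-A+\rho A+A_0(x),\qquad
\tau\rho_t=D\Big(\rho_x-2\frac{\rho}{A}A_x\Big)_x-\rho A+\gamma(x).
\]
The unknowns are the attractiveness $A$ and the density of offenders $\rho$.
The intrinsic attractiveness $A_0$ and the supply of offenders $\gamma$ are
positive, and $\tau>0$ is a fixed constant. In terms of $v=\rho/A^2$,
\begin{equation}\label{sys}
\begin{aligned}
A_t&=\ep^2A_{xx}-A+vA^3+A_0,\\
\tau(A^2v)_t&=D(A^2v_x)_x-vA^3+\gamma,\qquad A_x(\pm L)=v_x(\pm L)=0 .
\end{aligned}
\end{equation}
Throughout, $D=\hat D/\ep^2$ with $\hat D>0$ fixed, and $\ep$ is small.

Berestycki, Wei and Winter \cite{bww} studied this regime by Liapunov-Schmidt
reduction. For constant coefficients they obtained $K$ equal spikes and, under
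a nondegeneracy condition, one large spike next to one small spike. They also
stated a result on one spike for variable coefficients. They indicated,
without proof, that more spikes could be treated, and they left stability
open.

The other work closest to ours is as follows. Kolokolnikov, Ward and Wei
\cite{kww} used formal asymptotics to find asymmetric patterns in any order
and the stability thresholds of symmetric patterns. Tse and Ward \cite{tw}
treated $D=O(1)$ by asymptotic and numerical methods. Berestycki, Mei and Wei
\cite{bmw} studied the existence and stability of a single radial spike in one
and two dimensions; in one dimension they assume $\ep^2D\to\infty$. For the
related Schnakenberg model see \cite{ww02,iww}, and for clusters in the
Gierer-Meinhardt system see \cite{dkp,ww17}. I know of no earlier
classification, uniqueness or cluster result for \eqref{sys} in the present
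regime.

This paper has three main results. The first lists all large steady states
with $K$ spikes and constructs them. It gives asymmetric spikes of any number
and order, and it removes the nondegeneracy condition of \cite{bww}. The second
counts these steady states exactly and counts their unstable eigenvalues. The
third concerns variable coefficients.

We solve the system exactly between neighbouring spikes and then join the
pieces. This is in the spirit of the construction of del Pino, Felmer and
Tanaka \cite{dft} for scalar equations. The forces on a spike are of order
$\ep^3$, and an exact energy identity gives them without any expansion of the
solution to that order. For the spectrum we factor a characteristic
determinant, an idea that goes back to Doelman, Gardner and Kaper \cite{dgk}.
We also use the observation from \cite{kww} that the cubic nonlocal eigenvalue
problem can be solved explicitly.

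Section 2 states the results and Section 3 contains the a priori estimates.
The limit problem and its linearization are studied in Sections 4 and 5.
Sections 6 and 7 treat the interval between two spikes. The theorems are proved
in Sections 8--10, and Section 11 lists what remains open.

\section{Steady states: Formal picture and main results}

Until Theorem \ref{thm:ani}, $A_0$ and $\gamma$ are constants. Let
$w=\sqrt2\sech$, so that $w''-w+w^3=0$. Put $v=\ep^2V$ and $J=DA^2v_x$.

Formally, $A\approx\ep^{-1}V^{-1/2}w((x-t)/\ep)$ near a spike at $t$, and the
flux $J$ jumps there by
\[
m(V)=\sqrt2\,\pi V^{-1/2}.
\]
Elsewhere $A\approx A_0$, $J_x\approx-\gamma$ and $\hat DA_0^2V_x\approx J$.
Place $n$ spikes close to the centre of a cell of length $2l$, with no flux
through its ends. Then $nm=2\gamma l$, and the value of $V$ at the ends of the
cell is
\[
\frac{\pi^2n^2}{2\gamma^2l^2}+\frac{\gamma l^2}{2\hat DA_0^2}
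=\frac{\gamma q^2}{2\hat DA_0^2}\Big(z^2+\frac{n^2}{z^2}\Big),\qquad
z=\frac lq,\quad q=\Big(\frac{\pi^2\hat DA_0^2}{\gamma^3}\Big)^{1/4}.
\]
Cells can be joined when these values agree. For $n=1$ this is the formal
argument of \cite{kww}. The only parameter of the limit problem is
$\Lambda=L/q$.

\medskip
\noindent\textbf{Spikes.} For any steady state the mean value of $A$ is
$A_0+\gamma$. A \emph{spike} is a local maximum point of $A$ in $[-L,L]$ where
$A$ exceeds this mean. A \emph{$K$-spike solution} is a positive steady state
with exactly $K$ spikes and $\max A\ge M$. The constant $M$ is fixed in Lemma
\ref{lem:bounds} and does not depend on $\ep$ or $K$. Nothing is assumed about
the shape, size or separation of the spikes.

\medskip
\noindent\textbf{Types.} We extend solutions by even reflection at $\pm L$. A
\emph{gap} is the interval between two consecutive spikes, and a
\emph{boundary gap} is a gap centred at $\pm L$. A \emph{type} declares each of
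the $K-1$ inner gaps to be \emph{long} or \emph{short}, and each end point to
be a spike, the centre of a long gap, or the centre of a short gap. At least
one gap must be long. Hence there are $9\cdot2^{K-1}-4$ types.

Spikes joined by short gaps form a \emph{cluster}. Number the clusters meeting
$[-L,L]$ from left to right by $i=1,\dots,k$. Let $n_i\ge1$ be the number of
spikes in cluster $i$, mirror images included. Put $\theta_i=1/2$ if the
cluster is centred at $\pm L$ (a \emph{boundary cluster}), and $\theta_i=1$
otherwise.

\medskip
\noindent\textbf{Patterns.} A \emph{pattern} is a type together with a critical
point $z$ of
\begin{equation}\label{F}
F(z)=\sum_{i=1}^k\theta_i\Big(\frac{z_i^3}{3}-\frac{n_i^2}{z_i}\Big)
\quad\text{on}\quad\Big\{z_i>0,\ \sum_i\theta_iz_i=\Lambda\Big\}.
\end{equation}
Equivalently, $z_i^2+n_i^2z_i^{-2}$ does not depend on $i$. The pattern is
\emph{nondegenerate} if the critical point is, and $\ind F$ denotes its Morse
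index. Put $l_i=qz_i$ and divide $[-L,L]$ into consecutive cells of lengths
$2\theta_il_i$. Let $p_i$ be the centre of cell $i$, or the end point $\pm L$
for a boundary cluster.

We say that $K$-spike solutions $(A_\ep,v_\ep)$ with spikes $t_j^\ep$
\emph{converge to the pattern} if the following holds, where $i=i(j)$ is the
cluster of spike $j$. We have $t_j^\ep\to p_i$, the short gaps have length
$3\ep\log(1/\ep)+O(\ep)$, and, uniformly on $[-L,L]$,
\begin{equation}\label{profile}
A_\ep=(1+o(1))\Big(A_0+\frac{2\gamma}{\pi\ep}\sum_{j=1}^K\frac{l_i}{n_i}
\sech\frac{x-t_j^\ep}{\ep}\Big),\qquad
\frac{v_\ep(t_j^\ep)}{\ep^2}\to\frac{\pi^2n_i^2}{2\gamma^2l_i^2}.
\end{equation}

\begin{theorem}\label{thm:class}
Let $K\ge1$ and $\Lambda>0$.
\begin{itemize}
\item[(i)] Every sequence of $K$-spike solutions with $\ep\to0$ has a
subsequence that converges to a pattern.
\item[(ii)] Every nondegenerate pattern is the limit of a family of $K$-spike
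solutions defined for all small $\ep$. Two families with this limit coincide
for small $\ep$.
\item[(iii)] For small $\ep$ there is a $K$-spike solution of every type. In
particular there are at least $9\cdot2^{K-1}-4$ of them.
\end{itemize}
\end{theorem}

When all gaps are long and there is no boundary spike, this gives the range of
existence of asymmetric spikes.

\begin{corollary}\label{cor:asym}
Fix any ordering of $k_1\ge1$ small and $k_2\ge1$ large interior spikes, and
let $K=k_1+k_2$. The number of families converging to an asymmetric pattern
with this ordering is
\begin{itemize}
\item one if $\Lambda>K$, or if $\Lambda=K$ and $k_1>k_2$;
\item two if $k_1>k_2$ and $2\sqrt{k_1k_2}<\Lambda<K$;
\item zero if $\Lambda<2\sqrt{k_1k_2}$, or if $k_1\le k_2$ and $\Lambda\le K$.
\end{itemize}
\end{corollary}

Only the fold $\Lambda=2\sqrt{k_1k_2}$ with $k_1>k_2$ is not decided. The case
$k_1=k_2=1$ is treated in \cite{bww} under the condition $\Lambda\ne\sqrt5$,
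and existence at $\sqrt5$ is posed there as an open question. The corollary
answers it affirmatively.

Our second theorem gives the exact multiplicity and the spectrum. The
\emph{index} of a steady state is the number of eigenvalues of the
linearization of \eqref{sys} in $\{\re\la>0\}$, counted with algebraic
multiplicity.

\begin{theorem}\label{thm:index}
For each $K$ there is a finite set $E_K$ such that the following holds for
$\Lambda\notin E_K$ and small $\ep$.
\begin{itemize}
\item[(i)] The $K$-spike solutions are in bijection with the patterns with $K$
spikes. Their number is $9\cdot2^{K-1}-4$ if $\Lambda<1/2$, and
$2\cdot3^{K+1}-9\cdot2^{K-1}-4$ if $\Lambda$ is large.
\item[(ii)] None of them has an eigenvalue on the imaginary axis, and the index
of each is
\begin{equation}\label{index}
\ind F+\sum_{i=1}^k2\theta_i(n_i-1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:stable}
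For small $\ep$ the following solutions, in which all $n_i=1$, are linearly
stable:
\begin{itemize}
\item[(a)] one spike, at the centre or at an end point;
\item[(b)] $K\ge2$ equal and equally spaced spikes, with or without boundary
spikes, whose spacing exceeds $2q$;
\item[(c)] for $\sqrt2<\Lambda<3/2$, one boundary spike with
$z_i=\Lambda-\sqrt{\Lambda^2-2}$ together with one smaller interior spike.
\end{itemize}
If $\Lambda\notin E_K$, every other $K$-spike solution is linearly unstable.
\end{corollary}

For interior spikes, the threshold in (b) is the one predicted in \cite{kww}.
The last theorem concerns variable coefficients.

\begin{theorem}\label{thm:ani}
Let $A_0\in C^1[-L,L]$ and $\gamma\in C[-L,L]$ be positive, and let $K\ge1$.
\begin{itemize}
\item[(i)] Let $p_1<\dots<p_K$ lie in $(-L,L)$. Suppose that positive steady
states satisfy $v_\ep\to0$ uniformly and $A_\ep\to A_0$ locally uniformly away
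from the $p_j$, and that $A_\ep-A_0$ converges weakly to a sum of positive
point masses $m_j$ at the $p_j$. Then $A_0'(p_j)=0$ for all $j$.
\item[(ii)] Let $p_1<\dots<p_K$ be isolated interior zeros of $A_0'$ at which
$A_0'$ changes sign. For small $\ep$ there is a positive steady state with
\begin{equation}\label{aniprofile}
A_\ep=(1+o(1))\Big(A_0+\sum_{j=1}^K\frac{m_j^\ep}{\pi\ep}
\sech\frac{x-t_j^\ep}{\ep}\Big),\quad m_j^\ep\ge c>0,\quad
\sum_jm_j^\ep\to\int_{-L}^L\gamma,
\end{equation}
and $t_j^\ep\to p_j$.
\item[(iii)] If $A_0$ is constant, then for small $\ep$ there is a positive
steady state of the form \eqref{aniprofile} with
$\int_{-L}^{t_j^\ep}\gamma=m_1^\ep+\dots+m_{j-1}^\ep+\frac12m_j^\ep+o(1)$.
\end{itemize}
\end{theorem}

\begin{remark}
The anisotropic theorem of \cite{bww} asserts, for general $A_0$, a single
spike at the point $t_0$ that halves $\int\gamma$. Such a solution would
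satisfy the hypotheses of (i), because $|v_x|\le C/D$ and
$\int(A-A_0)=\int\gamma$. So the assertion fails whenever $A_0'(t_0)\neq0$, for
example for $A_0=2+x/L$. The argument there uses the outer slopes of $v$ inside
the spike, where $v_x=J/(DA^2)$ is smaller by a factor of order $\ep^2$. For
constant $A_0$ the stated location is correct, and (iii) extends it to all $K$.
\end{remark}

\section{Scaling and a priori estimates}

Measure $A$ in units of $A_0$ and $x$ in units of $(\hat D/A_0)^{1/4}$. This
multiplies $\ep,L,\gamma,\tau$ by fixed constants and preserves $\Lambda$. So
until Section 10 we take $A_0=\hat D=1$. With $y=x/\ep$ and $u=\ep A$, steady
states solve
\begin{equation}\label{ode}
u''-u+Vu^3+\ep=0,\qquad V'=\ep^3\frac{J}{u^2},\qquad J'=Vu^3-\ep\gamma,
\end{equation}
with $u'=J=0$ at $y=\pm L/\ep$. The basic identity is
\begin{equation}\label{H}
H:=\tfrac12u'^2-\tfrac12(u-\ep)^2+\tfrac14Vu^4,\qquad H'=\tfrac14\ep^3Ju^2 .
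\end{equation}

\begin{lemma}\label{lem:bounds}
There is $M$ such that, for every $K$ and small $\ep$, all $K$-spike solutions
satisfy $c\le V\le C$, $u+|J|\le C$ and $|u'|\le Cu$. The constants $c,C>0$ do
not depend on $\ep$.
\end{lemma}

\begin{proof}
We begin with bounds that hold for every positive solution. At a minimum of $u$
we have $u\ge\ep+Vu^3$, so $u\ge\ep$. Integration gives $\int Vu^3=2L\gamma$
and $\int u=2L(1+\gamma)$. Hence $J$ and $u'$ are bounded, and then so is $u$.
Therefore the oscillation of $V$ is $O(1)$ and that of $H$ is $O(\ep^3)$. At
the minimum of $u$ we have $u\le(1+\gamma)\ep$ and $Vu^3\le u$, so
$H=O(\ep^2)$ everywhere. Thus
\begin{equation}\label{energy}
u'^2=u^2-\tfrac12Vu^4+O(\ep u).
\end{equation}
It follows that $|u'|\le Cu$, $Vu^2\le C$ and
$u'^2/u-u''=\frac12Vu^3+O(\ep)$.

Let $B>1+\gamma$ and $\Sigma=\{u>B\ep\}$, so $|\Sigma|\le C/(B\ep)$. There are
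at most $K$ local maxima in $\Sigma$. Hence $\Sigma$ has at most $K$ components
and $\int_\Sigma|u'|\le2K\max u$. The last identity gives
$\int_\Sigma Vu^3\le CK\max u+C/B$. Since $\max u\ge M\ep$, we also have
$V\le C(M\ep)^{-2}+C$ everywhere. Therefore
\[
2L\gamma\le CK\max u+C/B+CB^3(M^{-2}+\ep^2),
\]
with $C$ independent of $K,B,M$. Choose first $B$ and then $M$ large. Then
$\max u\ge c/K$, which bounds $V$ from above.

At a minimum of $V$ we have $J=0$ and $J'\ge0$, so $u\ge c\ep^{1/3}$. The
component of $\{u\ge c\ep^{1/3}\}$ containing this point has length
$O(\ep^{-1/3})$, so $V$ varies on it by $O(\ep^2)$. At the maximum of $u$ on
this component, \eqref{energy} gives $Vu^2=2+o(1)$. As $u\le C$, we obtain
$\min V\ge c$.
\end{proof}

We translate each gap to $[-r,r]$ and write $s=r-|y|$ for the distance to its
ends. Let $G$ be the inverse of $1-\partial_y^2$ with Neumann conditions on
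$[-r,r]$. Its kernel lies between $\frac12e^{-|y-y'|}$ and $Ce^{-|y-y'|}$, and
the $y$-derivative of the kernel obeys the same upper bound. A solution with
$u'(\pm r)=0$ satisfies $u-\ep=G(Vu^3)$. Integrating
$(e^{\mp y}(u-\ep\pm u'))'=\mp e^{\mp y}Vu^3$ gives
\begin{equation}\label{P}
P^\pm:=(u-\ep\pm u')(0)=e^{-r}\Big(u(\pm r)-\ep+\int_0^re^sVu^3\,ds\Big),
\end{equation}
where the integral is over the half $\pm y>0$. Moreover
\begin{equation}\label{Hmid}
H(0)=-\tfrac12P^+P^-+\tfrac14(Vu^4)(0).
\end{equation}

\begin{lemma}\label{lem:structure}
For $K$-spike solutions with $\ep\to0$, we have
$u(y_j+\cdot)-V(y_j)^{-1/2}w\to0$ in $C^2_{loc}$ at each spike $y_j$. On each
gap, $e^{-2r}\le C\ep^3$ and
\begin{equation}\label{decay}
u-\ep\ge ce^{-s},\qquad (u-\ep)+|u'|+|u''|\le C(e^{-s}+\ep^3).
\end{equation}
\end{lemma}

\begin{proof}
Call a critical point of $u$ a \emph{top} if $Vu^2\ge1$ there. Centre the
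reflected solutions at points where $u$ is bounded below. By \eqref{energy}, a
subsequence converges in $C^2_{loc}$ to a translate of $V_*^{-1/2}w$ for some
constant $V_*>0$. Consequently tops exist and are spikes, their mutual
distances tend to infinity, and $u$ is uniformly small far from them.

Consider the interval between two consecutive tops. For $s$ larger than a
constant, $(u-\ep)''\ge\frac9{16}(u-\ep)-C\ep^3$. By comparison,
$u-\ep\le C(e^{-3s/4}+\ep^3)$. Inserting this in $u-\ep=G(Vu^3)$ gives
\eqref{decay}, and then $ce^{-r}\le P^\pm\le C(e^{-r}+\ep^3)$.

The longest interval has $r\ge c/\ep$, so $H=O(\ep^4)$ at its midpoint. Hence
$H=O(\ep^3)$ everywhere. On any of the intervals,
$H(0)\le-ce^{-2r}+C\ep^4$, so $e^{-2r}\le C\ep^3$. Finally, at any spike
$Vu^2=2(1-\ep/u)^2+O(\ep)\ge c$. Thus $u\ge c$ there, and every spike is a top.
\end{proof}

\section{The limiting amplitudes and positions}

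To a gap we attach the values $\bar V=V(0)$ and $\bar J=J(0)$, and the numbers
\begin{equation}\label{dh}
d=2\ep r,\qquad h=16\ep^{-3}e^{-2r}/\bar V .
\end{equation}
In Section 6 we show that the values of $V$, $J$ and $\ep^{-3}H$ at $\pm r$ are
close to
\begin{equation}\label{ends}
\begin{gathered}
V^\pm=\bar V\pm\tfrac12\bar Jd-\tfrac18\gamma d^2,\qquad
J^\pm=\bar J\mp\tfrac12\gamma d\pm\tfrac12m(V^\pm),\\
H^\pm=-h\pm\frac{J^\pm}{2V^\pm}-\frac{c_*}{(V^\pm)^{3/2}},\qquad
c_*=\frac14\int_0^\infty w(s)^2\int_0^sw^3\,ds .
\end{gathered}
\end{equation}
At an interior spike $j$, write $[f]_j$ for the value $f^-$ of the gap on its
right minus the value $f^+$ of the gap on its left. At a boundary spike, $[J]_j$
means the one-sided value of $J$. On boundary gaps we always set $\bar J=0$.
The \emph{limit system} is
\begin{equation}\label{limit}
[V]_j=[H]_j=0\ \text{ (interior spikes)},\qquad [J]_j=0\ \text{ (all spikes)},
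\qquad{\sum}'d=2L,
\end{equation}
where the prime means that boundary gaps have weight $1/2$.

\begin{lemma}\label{lem:limit}
The solutions of \eqref{limit} with $V^\pm>0$, $d,h\ge0$ and $dh=0$ on every
gap are in bijection with the patterns. Long gaps have $d>0$, and short gaps
have $h>0$.
\end{lemma}

\begin{proof}
Reflect the configuration, and group together the spikes joined by gaps with
$d=0$. In a group of $n$ spikes, $V$ is constant, and the values $J_1,\dots,J_n$
at the spikes increase in steps of $m=m(V)$. The equation $[H]_j=0$ reads
$h_j-h_{j-1}=-J_j/V$. Here $h_0=h_n=0$, since the two adjoining gaps have
$d>0$. Hence $\sum J_j=0$ and
\[
J_j=\Big(j-\frac{n+1}2\Big)m,\qquad h_j=\frac m{2V}\,j(n-j)>0\quad(0<j<n).
\]
So the groups are the clusters of a type.

Define $l_i$ by $n_im(V_i)=2\gamma l_i$, where $V_i$ is the value of $V$ on
cluster $i$. On the long gap between clusters $i$ and $i+1$,
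\begin{equation}\label{longgap}
\bar J+\tfrac12\gamma d=\gamma l_i,\qquad
\bar J-\tfrac12\gamma d=-\gamma l_{i+1}.
\end{equation}
Thus $d=l_i+l_{i+1}$, and the relation $V_{i+1}-V_i=\bar Jd$ says that
$V_i+\gamma l_i^2/2$ does not depend on $i$. The last equation of \eqref{limit}
becomes $\sum\theta_il_i=L$. These are the conditions for a pattern, and all
steps can be reversed.
\end{proof}

For a fixed type, the unknowns are $(d,\bar V,\bar J)$ on long gaps and
$(h,\bar V,\bar J)$ on short gaps. They range over the open set $\mathcal O$
where $V^\pm>0$ and $d$, respectively $h$, is positive. We write \eqref{limit}
as $\cW_0=0$ on $\mathcal O$. There are as many equations as unknowns.

If $\mu$ is the common value of $z_i^2+n_i^2z_i^{-2}$, then
\begin{equation}\label{branch}
z_i(\mu)=\tfrac12\big(\sqrt{\mu+2n_i}+\sigma_i\sqrt{\mu-2n_i}\big),\quad
\sigma_i=\pm1,\qquad \Lambda_\sigma(\mu):=\sum_i\theta_iz_i(\mu)=\Lambda .
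\end{equation}
The Hessian of $F$ is
\begin{equation}\label{hess}
2\sum_i\theta_i(z_i-n_i^2z_i^{-3})\,\dot z_i^{\,2}\quad\text{on}\quad
\sum_i\theta_i\dot z_i=0 .
\end{equation}
For $\mu>2\max n_i$ we have $1/z_i'(\mu)=2(z_i-n_i^2z_i^{-3})$, so the Hessian
is degenerate exactly when $\Lambda_\sigma'(\mu)=0$. The function
$\Lambda_\sigma$ is algebraic. As $\mu\to\infty$ it tends to $0$ if all
$\sigma_i=-1$, and to $\infty$ otherwise. So it is not constant, and
degenerate patterns occur for only finitely many $\Lambda$.

If $\Lambda<1/2$, then all $z_i<1$. So $F$ is strictly concave, and it tends to
$-\infty$ at the boundary of the simplex. Each type then has exactly one
pattern, which is nondegenerate.

If $\Lambda$ is large, each $\sigma\neq(-1,\dots,-1)$ gives exactly one
pattern, so a type has $2^k-1$ patterns. Since $k-1$ is the number of long
inner gaps, the sum of $2^k$ over all types is $18\cdot3^{K-1}-8$. The total
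number of patterns is therefore $2\cdot3^{K+1}-9\cdot2^{K-1}-4$.

\section{Nondegeneracy conditions}

Fix a pattern. We introduce a matrix $\cM_0(\la)$ that describes the linearized
limit system when $\la=0$, and the eigenvalue problem in general. Let $\Gamma$
be the boundary of the half-disc $\{\re\la>0,\ |\la|<R\}$, where $R>3$ is
fixed, and put
\[
\beta(\la)=\frac{\la+3/2}{3-\la}.
\]

The unknown $X$ consists of variations $(a,b)$ of $(\bar V,\bar J)$ on each
gap, and of displacements $\delta_j$ of the interior spikes in the variable
$y$. Boundary spikes do not move, mirror images move oppositely, and $b=0$ on
boundary gaps. On an interior cluster write $\delta_j=\xi_i/\ep+e_j$ with
$\sum e_j=0$. On a boundary cluster put $\xi_i=0$ and $e_j=\delta_j$. The
dimension of the space of vectors $e$ is the number $N_s$ of short gaps. We use
the norm $|X|=|a|+|b|+|\xi|+|e|$.

If the ends of a gap move by $\delta_\pm$, put $\dot r=(\delta_+-\delta_-)/2$.
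On a short gap put $\dot d=0$ and $\dot h=-h(2\dot r+a/\bar V)$. On a long gap
put $\dot h=0$ and $\dot d=\xi_{i+1}-\xi_i=2\ep\dot r+O(\ep|e|)$, where mirror
images again have the opposite $\xi$. Let $\dot V^\pm,\dot J^\pm,\dot H^\pm$ be
the differentials of \eqref{ends} in the direction $(\dot d,\dot h,a,b)$, and
set
\begin{equation}\label{Jlambda}
\dot J_\la^\pm=b\mp\tfrac12\gamma\dot d
\mp\beta(\la)\frac{m(V^\pm)}{2V^\pm}\dot V^\pm .
\end{equation}
Note that $\dot J_0^\pm=\dot J^\pm$. The vector $\cM_0(\la)X$ has three groups
of components:
\begin{equation}\label{model}
[\dot V]_j,\qquad[\dot J_\la]_j,\qquad
\la\delta_j+\tfrac34\ep^3V_i[\dot H]_j .
\end{equation}

We now simplify the system $\cM_0(\la)X=0$ by Gaussian elimination. The first
group says that $\dot V^\pm$ has a common value $\psi_i$ on cluster $i$. On the
long gap between clusters $i$ and $i+1$ put
$S_i=b+\gamma(\xi_i+\xi_{i+1})/2$, and let $S_0=S_k=0$. On this gap
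$b+\gamma\dot d/2=S_i-\gamma\xi_i$ and $b-\gamma\dot d/2=S_i-\gamma\xi_{i+1}$.
By the second group, the quantity $b\mp\gamma\dot d/2$ changes by
$-\beta m\psi_i/V_i$ across each spike. Using \eqref{longgap}, we are left with
\begin{equation}\label{Srows}
\begin{aligned}
S_i-S_{i-1}&=-\beta\psi_i/\kappa_i,\qquad
\kappa_i:=\frac{V_i}{2\theta_i\gamma l_i},\\
\psi_{i+1}-\psi_i&=(l_i+l_{i+1})S_i-\gamma l_i\xi_i-\gamma l_{i+1}\xi_{i+1}.
\end{aligned}
\end{equation}
In the third group,
\[
V_i[\dot H]_j=-V_i[\dot h]_j-\tfrac12(\dot J^++\dot J^-)+J_j\psi_i/V_i,
\]
where $\dot J^\pm$ are the two one-sided values at the spike. Average over an
interior cluster. The terms $[\dot h]_j$ telescope, $\sum J_j=0$, and the
middle terms form an arithmetic progression. This gives
\begin{equation}\label{xirows}
\big(\gamma+\tfrac43\la\ep^{-4}\big)\xi_i-\tfrac12(S_{i-1}+S_i)=0 .
\end{equation}
The remaining equations have the form
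\begin{equation}\label{erows}
\big(\la-\tfrac34\ep^3\cT\big)e=\ep^3\cdot(\text{bounded linear form in }
\psi,S,\xi).
\end{equation}
Here $\cT$ is the positive definite matrix of the form
$\sum'\bar Vh\,(2\dot r)^2$, summed over the short gaps.

Eliminate $\psi$ from \eqref{Srows}, using $-1/\beta=-2+3\la/(\la+3/2)$, and
multiply \eqref{xirows} by $2\gamma l_i$. We obtain $\cP(\la)(S,\xi)=0$ with
\[
\cP(\la)=Q+\frac{3\la}{\la+3/2}B_1+\la\ep^{-4}B_2 .
\]
The real symmetric matrices here have the quadratic forms
\begin{gather*}
B_1=\sum_i\kappa_i(S_i-S_{i-1})^2,\qquad B_2=\tfrac83\gamma\sum_il_i\xi_i^2,\\
Q=\sum_il_i\big(S_{i-1}^2+S_i^2+2\gamma^2\xi_i^2-2\gamma\xi_i(S_{i-1}+S_i)\big)
-2B_1 .
\end{gather*}
The only pivots that depend on $\la$ are the $k$ numbers $\beta/\kappa_i$.
Hence
\begin{equation}\label{det0}
\det\cM_0(\la)=C_\ep\,\beta(\la)^k\,\det\cP(\la)\,
\det\big(\la-\tfrac34\ep^3\cT\big),\qquad C_\ep\ne0 .
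\end{equation}
The form $Q$ is positive definite in $\xi$, and its minimum over $\xi$ is
\[
\sum_i\frac q{2\theta_i}(z_i-n_i^2z_i^{-3})(S_i-S_{i-1})^2 .
\]
With $S_i-S_{i-1}=\theta_i\dot z_i$, this is $q/4$ times \eqref{hess}. So $Q$
and the Hessian of $F$ have the same index and nullity. Taking $\la=0$, we have
proved:

\begin{lemma}\label{lem:jac}
The Jacobian of $\cW_0$ is invertible at every nondegenerate pattern.
\end{lemma}

For the spectrum we need one more condition. Call a nondegenerate pattern
\emph{regular} if $Q_0(S)=Q(S,0)$ is nonsingular. This holds automatically if
$\ind F=0$. For one large and one small interior spike,
$Q_0=\frac q2\Lambda(5-\Lambda^2)S_1^2$. So the value excluded in \cite{bww}
is a zero of $Q_0$, and Lemma \ref{lem:jac} is not affected by it.

Along a branch \eqref{branch}, $\det Q_0$ is algebraic in $\mu$, and we claim
that it is nonzero for large $\mu$. If $\sigma_i=1$ then $l_i\asymp\mu^{1/2}$
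and $\kappa_i\asymp\mu^{-3/2}$. If $\sigma_i=-1$ then $l_i\asymp\mu^{-1/2}$ and
$\kappa_i\asymp\mu^{3/2}$. Consider the subspace where $S_i=S_{i-1}$ whenever
$\sigma_i=-1$. On it, $Q_0$ is positive definite of size $\mu^{1/2}$. On a
complement it is negative definite of size $\mu^{3/2}$, and the cross terms are
$O(\mu^{1/2})$. This proves the claim. Hence the set $E_K$ of values of
$\Lambda$ for which some pattern with $K$ spikes is not regular is finite.

\begin{lemma}\label{lem:wind}
Let the pattern be regular, and let $\cM(\la)$ be continuous on $\Gamma$.
Suppose that, uniformly on $\Gamma$ as $\ep\to0$, the components of
$(\cM-\cM_0)X$ are
\[
o(|X|)+O(|\la||\delta|)\ \text{ in the first two groups},\qquad
o\big((\ep^3+|\la|)|X|+|\la||\delta|\big)\ \text{ in the third}.
\]
Then for small $\ep$, $\det\cM$ has no zero on $\Gamma$, and its winding number
is $\ind F+N_s-k$.
\end{lemma}

\begin{proof}
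Suppose that $\cM(\la)X=0$ and $|X|=1$ along a sequence with $\ep\to0$ and
$\la\to\la_*\in\Gamma$. The third group gives
$|\la||\delta|\le C\ep^3+o(|\la|)$. So the errors are $o(1)$ in the first two
groups and $o(\ep^3+|\la|)$ in the third. Pass to a subsequence on which
$(S,\xi)$ converges.

If $\la\ep^{-4}$ tends to a finite limit $\zeta\in i\mathbb R$, then the limit
satisfies $(Q+\zeta B_2)(S,\xi)=0$. For $\zeta=0$ it vanishes, because $Q$ is
nonsingular. For $\zeta\ne0$, the imaginary part of the associated form gives
$\xi=0$. Then $Q_0S=0$, so $S=0$.

If $|\la|\ep^{-4}\to\infty$, then $|\xi|\le C\ep|\delta|\to0$, and the limit
satisfies
\[
\Big(Q_0+\frac{3\la_*}{\la_*+3/2}B_1\Big)S=0 .
\]
This forces $S=0$. For nonreal $\la_*$ take imaginary parts. For $\la_*=0$ use
regularity. For $\la_*=R$ note that the coefficient of $B_1$ exceeds $2$ and
that $Q_0+2B_1>0$.

In both cases $a,b,\xi\to0$. The spectrum of $\frac34\ep^3\cT$ is at distance
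at least $c(\ep^3+|\la|)$ from $\la$, so \eqref{erows} gives $e\to0$. This
contradicts $|X|=1$.

The argument applies to the whole segment from $\cM_0$ to $\cM$. So we may
compute the winding number from \eqref{det0}. The factor $\beta^k$ contributes
$-k$, and the last factor contributes $N_s$. In $\cP$, deform
$3\la/(\la+3/2)$ linearly to $\la$. No zero crosses $\Gamma$: the imaginary
part of the form is definite for nonreal $\la$, the matrix is $Q$ at $\la=0$,
and it is positive definite at $\la=R$. The resulting pencil is $Q+\la B$ with
$B>0$. Its zeros are real, and exactly $\ind F$ of them lie in $(0,R)$.
\end{proof}

\section{Approximate and exact solutions on a gap}

We now solve \eqref{ode} on $[-r,r]$ with
\begin{equation}\label{gapbc}
u'(\pm r)=0,\qquad V(0)=\bar V,\qquad J(0)=\bar J .
\end{equation}
We assume that $d,h,\bar V,\bar J$ are bounded and that $V^\pm\ge c>0$. In
particular $e^{-r}\le C\ep^{3/2}$. All estimates are uniform under these
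bounds. We use the weights
\[
\om=e^{-s}+\ep,\qquad\om_0=e^{-s/2}+\ep^{3/2},\qquad\om_1=e^{-s}+\ep^2,\qquad
\om_2=\om^2,
\]
and the norms $\|f\|_i=\sup|f|/\om_i$. Splitting the integrals at
$s=\log(1/\ep)$ gives
\begin{equation}\label{ints}
\int\Big(\frac{\ep^3}{\om^2}+\om\om_0\Big)\le C,\qquad
\int\frac{\om_1}\om\le C\log\frac1\ep,\qquad
\int\frac{\ep^3\om_0}{\om^3}\le C\ep^{1/2}.
\end{equation}

Let $L_0=\partial_s^2-1+3w^2$ and $\nu=\sqrt{1+\la}$. The decaying solution of
$L_0\Theta=\la\Theta$ on $s>0$ is
\begin{equation}\label{Theta}
\Theta=e^{-\nu s}(3\tanh^2s+3\nu\tanh s+\la),\qquad\Theta(0)=\la,\quad
\Theta'(0)=\nu(3-\la).
\end{equation}
So $L_0$, with the Neumann condition at $s=0$, has spectrum
$(-\infty,-1]\cup\{3\}$. The eigenfunction is $w^2$.

\begin{lemma}\label{lem:scalar}
For $\la\in\Gamma$ and small $\ep$, the problem
$\phi''-(1+\la)\phi+3w(s)^2\phi=f$, $\phi'(\pm r)=0$, has a unique solution,
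and $\|\phi\|_0+\|\phi'\|_0\le C\|f\|_0$. If $\la=0$, then also
$\|\phi\|_1\le C\|f\|_2$.
\end{lemma}

\begin{proof}
Since $\re\nu\ge1$, the Neumann Green function of $1+\la-\partial_y^2$ and its
derivative are bounded by $Ce^{-|y-y'|}$. They therefore act boundedly in
$\|\cdot\|_0$. Suppose that $\|\phi\|_0=1$ and $\|f\|_0\to0$. At each end, a
subsequence converges locally to a decaying Neumann solution of
$L_0\phi=\la_*\phi$ with $\la_*\in\Gamma$. This solution is zero by
\eqref{Theta}. Hence $\|w^2\phi\|_0\to0$, and so $\|\phi\|_0\to0$, a
contradiction. The last claim follows from $\phi=G(3w^2\phi-f)$ and
$\|Gg\|_1\le C\|g\|_2$.
\end{proof}

Our approximate solution is $u_0=\ep+Gf_0$, where
$f_0=\sum_\pm(V^\pm)^{-1/2}w^3(r\mp y)$. Thus
\[
u_0=\ep+\sum_\pm(V^\pm)^{-1/2}w(r\mp y)+O(e^{-2r}).
\]

\begin{proposition}\label{prop:gap}
There is $\eta>0$ such that, for small $\ep$, problem \eqref{ode},
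\eqref{gapbc} has exactly one solution with $\|u-u_0\|_1\le\eta$. It satisfies
$V>0$, $\|u-u_0\|_1=o(1)$, \eqref{decay}, and
\begin{equation}\label{C0}
(V,J,\ep^{-3}H)(\pm r)=(V^\pm,J^\pm,H^\pm)+o(1).
\end{equation}
If $\bar J=0$, then $u$ and $V$ are even and $J$ is odd.
\end{proposition}

\begin{proof}
Let $u$ be any function with $u\asymp\om$ and $|u-\ep|\le C\om_1$. This holds
when $\|u-u_0\|_1\le\eta$ and $\eta$ is small. The last two equations of
\eqref{ode} form a linear initial value problem for $(V,J)$, and its
coefficients are bounded in $L^1$. So $V$ and $J$ are bounded, and
$J=\bar J-\ep\gamma y+O(e^{-3s}+\ep^2)$. Since
$|\ep^3u^{-2}-\ep|\le C\ep\om_1/\om$, \eqref{ints} gives
\begin{equation}\label{Vexp}
V=\bar V+\bar J\ep y-\tfrac12\gamma(\ep y)^2+O\big(\ep\log\tfrac1\ep\big)
=V^\pm+O\big(\ep s+\ep\log\tfrac1\ep\big)\quad(\pm y\ge0).
\end{equation}
In particular $V\ge c$.

A variation $\phi$ of $u$ produces variations $(\psi,\chi)$ of $(V,J)$ with
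\[
\psi'=\ep^3(u^{-2}\chi-2Ju^{-3}\phi),\qquad\chi'=u^3\psi+3Vu^2\phi .
\]
For later use we allow arbitrary initial values, and put
$N'=|\psi(0)|+|\chi(0)|+\|\phi\|_0$. Gronwall's inequality gives
$|\psi|+|\chi|\le CN'$. Integrating the second equation and then the first, we
get from \eqref{ints}
\begin{equation}\label{slow}
\chi=\chi(0)+O\big((e^{-2s}+\ep)N'\big),\qquad
\psi=\psi(0)+\ep y\chi(0)+O(\ep^{1/2}N').
\end{equation}
Here $\psi(0)=\chi(0)=0$, so the map $u\mapsto V$ has Lipschitz constant
$O(\ep^{1/2})$ from $\|\cdot\|_1$ to $L^\infty$.

The equation for $\varphi=u-u_0$ is
\[
\varphi''-\varphi+3w^2\varphi=-\mathcal N(\varphi),\qquad
\mathcal N(\varphi)=Vu^3-f_0-3w^2\varphi .
\]
We have $|\mathcal N(0)|\le C|V-V^\pm|e^{-3s}+C\ep\om^2$, so
$\|\mathcal N(0)\|_2=o(1)$. Also
\[
|Vu^2-w^2|\le C(\eta e^{-s}+\ep)\om+C|V-V^\pm|e^{-2s}.
\]
So $\mathcal N$ has Lipschitz constant at most $C\eta+o(1)$ from $\|\cdot\|_1$
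to $\|\cdot\|_2$. Lemma \ref{lem:scalar} and the contraction principle give
existence, uniqueness and $\|\varphi\|_1=o(1)$. Uniqueness gives the symmetry,
and $u-\ep=G(Vu^3)$ gives \eqref{decay}.

For bounded $s$ we now have
\begin{equation}\label{inner}
u=(V^\pm)^{-1/2}w(s)+o(1),\qquad
J=J^\pm\mp(V^\pm)^{-1/2}\int_0^sw^3+o(1).
\end{equation}
Since $w(0)+\int_0^\infty e^sw^3=\lim_{s\to\infty}e^s(w-w')=4\sqrt2$,
\eqref{P} gives
\[
P^\pm=\big(4\sqrt2\,(V^\pm)^{-1/2}+o(1)\big)e^{-r}+O(\ep^3).
\]
By \eqref{Hmid}, $H(0)=\ep^3(-h+o(1))$. Indeed, along any subsequence either
$d\to0$ and $V^\pm-\bar V\to0$, or $e^{-2r}$ is exponentially small. Finally we
integrate \eqref{H} from $0$ to $\pm r$, using \eqref{inner} and
$\int_0^\infty w^2=2$. This gives \eqref{C0}.
\end{proof}

\section{Linearization on a gap}

In this section the gap is either long ($d\ge c$) or short ($h\ge c$). The
eigenvalue problem for \eqref{sys} is
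\begin{equation}\label{lin}
\begin{aligned}
&\phi''-\phi+3Vu^2\phi+u^3\psi=\la\phi,\qquad
\psi'=\ep^3(u^{-2}\chi-2Ju^{-3}\phi),\\
&\chi'=u^3\psi+3Vu^2\phi+\ep\tau\la(u^2\psi+2Vu\phi),
\end{aligned}
\end{equation}
with $\phi'=\chi=0$ at $\pm L/\ep$. On a gap we prescribe
\begin{equation}\label{linbc}
\phi'(\pm r)=-\delta_\pm u''(\pm r),\qquad
(\psi,\chi)(0)=(a,b)-\tfrac12(\delta_++\delta_-)(V',J')(0).
\end{equation}
We remove the translations by setting
\[
(\tilde\phi,\tilde\psi,\tilde\chi)=(\phi,\psi,\chi)+\delta_\pm(u',V',J')
\quad\text{for }\pm y>0,\qquad
\tilde H=u'\tilde\phi'-u''\tilde\phi+\tfrac14u^4\tilde\psi .
\]
Let $\dot r$, $\dot V^\pm$, $\dot J_\la^\pm$, $\dot H^\pm$ be as in Section 5,
now with $\dot d=2\ep\dot r$. Put $N_0=|a|+|b|+|\dot r|$ on a short gap and
$N_0=|a|+|b|+\ep|\dot r|$ on a long gap. Put $N=N_0+|\la||\delta|$.

Let $\Phi_1$ and $\Phi_2$ be the decaying Neumann solutions on $s>0$ of
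$(\la-L_0)\Phi_1=w^3$ and $(\la-L_0)\Phi_2=w'$. Put
$I(\la)=\int_0^\infty w'\Phi_1$.

\begin{proposition}\label{prop:lin}
For $\la\in\Gamma$ and small $\ep$, problem \eqref{lin}, \eqref{linbc} has a
unique solution, and
\begin{align}
\tilde\psi(\pm r)&=\dot V^\pm+o(N),\qquad
\tilde\chi(\pm r)=\dot J_\la^\pm+o(N_0)+O(|\la||\delta|),\label{lin1}\\
\tilde H(\pm r)&=\mp\frac{2\la\delta_\pm}{V^\pm\nu(3-\la)}
-\frac{\la I(\la)\dot V^\pm}{(V^\pm)^2}+\ep^3\dot H^\pm
+o\big((\ep^3+|\la|)N_0+|\la||\delta|\big).\label{lin2}
\end{align}
Moreover, the solution in Proposition \ref{prop:gap} depends smoothly on
$(r,\bar V,\bar J)$. The convergence \eqref{C0} holds in $C^1$ with respect to
$(d,\bar V,\bar J)$ on long gaps and $(h,\bar V,\bar J)$ on short gaps.
\end{proposition}

\begin{proof}
\emph{Step 1: a priori bound.} The vector $(u',V',J')$ solves \eqref{lin} with
$\la=0$. So on each half of the gap, $(\tilde\phi,\tilde\psi,\tilde\chi)$ solves
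\eqref{lin} with two extra terms on the right: $-\la\delta_\pm u'$ in the first
equation and $-\ep\tau\la\delta_\pm(Vu^2)'$ in the third. Also
$\tilde\phi'(\pm r)=0$, and
\[
\tilde\psi(0^\pm)=a\pm\tfrac12\bar J\dot d+o(N_0),\qquad
\tilde\chi(0^\pm)=b\mp\tfrac12\gamma\dot d+o(N_0).
\]
The terms containing $\tau$ have $L^1$ norm
$O(\ep(\sup|\tilde\psi|+\|\tilde\phi\|_0+N))$. So \eqref{slow} remains valid,
with $N'=N+\|\tilde\phi\|_0$. Thus $|\tilde\psi|\le CN+o(\|\tilde\phi\|_0)$,
and $\tilde\psi=\dot V^\pm+o(N')$ for bounded $s$.

At $y=0$ the functions $\tilde\phi$ and $\tilde\phi'$ jump by $2\dot ru'(0)$ and
$2\dot ru''(0)$. Remove these jumps by subtracting a multiple of $\cosh\nu s$
on each half. By \eqref{decay}, this correction and its derivative have
$\|\cdot\|_0$ norm at most
\[
C|\dot r|(e^{-r}+\ep^3)/\om_0(0)=o(N_0).
\]
Since $\sup|Vu^2-w^2|=o(1)$, Lemma \ref{lem:scalar} now gives
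\begin{equation}\label{apriori}
\|\tilde\phi\|_0+\|\tilde\phi'\|_0+\sup(|\tilde\psi|+|\tilde\chi|)\le CN .
\end{equation}
This proves unique solvability. If we add forcing terms $f$ and $g$ to the
first and third equations, the same proof gives \eqref{apriori} with
$N+\|f\|_0+\|g\|_{L^1}$ in place of $N$. The bound also holds if $u^3\psi$ in
the first equation is multiplied by a number in $[0,1]$ and $\delta=0$.

\emph{Step 2: the inner limit.} Normalize $N=1$ and pass to the limit near each
end. By \eqref{apriori} and \eqref{Theta}, for bounded $s$,
\begin{equation}\label{phiinner}
\tilde\phi=(V^\pm)^{-3/2}\dot V^\pm\Phi_1(s)
\mp\la\delta_\pm(V^\pm)^{-1/2}\Phi_2(s)+o(N).
\end{equation}
The bounds \eqref{decay} and \eqref{apriori} justify passing to the limit in
the integrals below. From $L_0w^2=3w^2$ and $\int w^5=\frac32\int w^3$ we get
\[
\int_0^\infty(3w^2\Phi_1+w^3)
=\Big(1+\frac9{2(\la-3)}\Big)\int_0^\infty w^3=-\beta(\la)\int_0^\infty w^3 .
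\]
Integrating the third equation now gives \eqref{lin1}.

A direct computation gives
\[
\tilde H'=\la u'(\tilde\phi-\delta_\pm u')
+\tfrac14\ep^3(u^2\tilde\chi+2Ju\tilde\phi).
\]
We have $w'-\la\Phi_2=w''(0)\Theta/\Theta'(0)$, since both sides are decaying
solutions of the same equation with the same slope at $0$. Green's formula
gives $\la\int_0^\infty w'\Theta=w''(0)\Theta(0)$, and $w''(0)^2=2$. Therefore
\[
\la\int_0^\infty w'(w'-\la\Phi_2)=\frac{2\la}{\nu(3-\la)} .
\]
By \eqref{phiinner}, the integral of $\la u'(\tilde\phi-\delta_\pm u')$ from
$0$ to $\pm r$ gives the first two terms of \eqref{lin2}, with an admissible
error. It remains to evaluate
\[
\mathcal R^\pm=\tilde H(0^\pm)
+\tfrac14\ep^3\int_0^{\pm r}(u^2\tilde\chi+2Ju\tilde\phi)\,dy .
\]
This is a linear functional of norm $o(1)$ for the norm in \eqref{apriori}. The
solutions at $\la$ and at $0$ with the same data differ in that norm by
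$O(|\la|N+|\la||\delta|)$, by the version of \eqref{apriori} with forcing. So it
suffices to show that $\mathcal R^\pm=\ep^3(\dot H^\pm+o(N_0))$ when $\la=0$.

\emph{Step 3: $\la=0$.} Unique solvability and the implicit function theorem
show that the solution on the gap is smooth in $(r,\bar V,\bar J)$. Its
derivative at fixed $s$ in the direction $(\dot r,a,b)$ is
$(\tilde\phi,\tilde\psi,\tilde\chi)$. Since $\Phi_1=-w/2$, \eqref{phiinner}
shows that $\tilde\phi$ and $\tilde\chi$ converge locally to the derivatives of
the profiles \eqref{inner}. So the integral term in $\mathcal R^\pm$ is
$\ep^3(\dot H^\pm+\dot h+o(N_0))$.

On a long gap, \eqref{decay} and \eqref{apriori} give
$\tilde H(0^\pm)=O(\ep^4N_0)$, as required. On a short gap, $\tilde H(0^\pm)$
is the derivative of $H(0)$, up to $\dot rH'(0)=O(\ep^5N_0)$. By \eqref{P}, the
derivative of $e^rP^\pm$ is
\[
\tilde\phi(\pm r)+\int_0^re^s(3Vu^2\tilde\phi+u^3\tilde\psi)\,ds
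+\dot re^r(Vu^3)(0).
\]
Here $e^{-r}\asymp\ep^{3/2}$. So the integrand is $O(N_0e^{-5s/6})$, and the
last term is $o(N_0)$. Hence $e^rP^\pm\to4\sqrt2\,\bar V^{-1/2}$ in $C^1$. The
derivative of $(Vu^4)(0)$ is $o(\ep^3N_0)$. Now \eqref{Hmid} gives
$\tilde H(0^\pm)=\ep^3(-\dot h+o(N_0))$. This proves \eqref{lin2}. The $C^1$
statement is the case $\la=0$ of \eqref{lin1} and \eqref{lin2}.
\end{proof}

\section{The reduced problem}

Fix a type and a point of $\mathcal O$. On each gap, determine $r$ from $d$ or
$h$ by \eqref{dh}, and take the solution of Proposition \ref{prop:gap}. Define
$\cW_\ep$ as in \eqref{limit}, using the true end values of $V$, $J$ and
$\ep^{-3}H$ and the true lengths $2\ep r$. By Propositions \ref{prop:gap} and
\ref{prop:lin},
\begin{equation}\label{C1}
\cW_\ep\to\cW_0\quad\text{in }C^1_{loc}(\mathcal O).
\end{equation}

At a zero of $\cW_\ep$ the pieces fit together. Indeed, on both sides of a
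spike $u'=0$ and $u=\sqrt{2/V}+o(1)$. In this range $H$ is strictly increasing
in $u$, so the continuity of $V$ and $H$ implies that of $u$. The boundary
conditions hold on boundary gaps by symmetry. We thus obtain a positive steady
state with $H=O(\ep^3)$. As at the end of the proof of Lemma
\ref{lem:structure}, $u\ge c$ at each of its spikes. So these are exactly the
$K$ prescribed ones. If the zeros converge to a zero of $\cW_0$, then
$\|u-u_0\|_1=o(1)$ and \eqref{dh} show that the solutions converge to the
corresponding pattern.

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) By Lemmas \ref{lem:bounds} and \ref{lem:structure}, on each gap the
parameters $d,h,\bar V,\bar J$ are bounded, and \eqref{Vexp} applies. So
$V^\pm=V(\pm r)+o(1)\ge c$. We have $Vu^3-f_0\to0$ for bounded $s$, and both
terms are $O(\om^3)$. Hence $\|Vu^3-f_0\|_2\to0$ and $\|u-u_0\|_1\to0$. So on
each gap the solution is the one in Proposition \ref{prop:gap}. Along a
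subsequence the parameters converge, with $dh=0$ in the limit. By \eqref{C0}
the limit solves \eqref{limit}, and Lemma \ref{lem:limit} applies. In
particular, for small $\ep$ the parameters form a zero of $\cW_\ep$.

(ii) By Lemma \ref{lem:jac} and \eqref{C1}, $\cW_\ep$ has exactly one zero in a
fixed small ball around the pattern. By the proof of (i), any family converging
to the pattern is eventually given by this zero.

(iii) Let $L$ vary in a compact subinterval of $(0,\infty)$. Every pattern has
$z_i\le2\Lambda$ for all $i$, and $z_i\ge\Lambda/k$ for some $i$. So $\mu$ is
bounded, and all $z_i$ are bounded below. The zeros of $\cW_0$ therefore stay
in a compact subset of $\mathcal O$, and the Brouwer degree of $\cW_0$ does not
depend on $L$. For $\Lambda<1/2$ there is a single zero, which is
nondegenerate. So the degree is $\pm1$, and $\cW_\ep$ has a zero by \eqref{C1}.
\end{proof}

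\begin{proof}[Proof of Corollary \ref{cor:asym}]
The large cells have $z_i=z>1$ and the small cells have $z_i=1/z$, where
$k_1/z+k_2z=\Lambda$. By Section 4 the pattern is degenerate only if
$z^2=k_1/k_2$. Count the roots $z>1$ and apply Theorem \ref{thm:class}.
\end{proof}

\section{Proof of Theorem \ref{thm:index}}

Part (i) follows from Theorem \ref{thm:class} and the counts in Section 4. We
prove (ii) for the solutions converging to any regular pattern.

\medskip
\noindent\emph{Large eigenvalues.} Let $(\phi,\psi,\chi)$ be an eigenfunction
with $\re\la\ge0$ and $|\la|\ge R$. We have $\re\nu\ge|\nu|/\sqrt2$ and
$|u'|\le Cu$. So for large $R$, the Green function of $1+\la-\partial_y^2$ and
the first equation of \eqref{lin} give
\[
\sup|\phi/u|\le C|\la|^{-1}\sup|\psi| .
\]
Put $\mathcal E=\int(\ep^{-3}u^2|\psi'|^2+u^3|\psi|^2)$. Since
$\int\ep^3u^{-2}\le C$ and $\int u^3\ge c$, we have
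$\int|\psi'|+\sup|\psi|\le C\mathcal E^{1/2}$. Multiply the third equation by
$\bar\psi$, use $\chi=\ep^{-3}u^2\psi'+2J\phi/u$, integrate, and take real
parts. This gives
\[
\mathcal E\le C(1+\ep|\la|)\sup|\phi/u|\;\mathcal E^{1/2}
\le C(R^{-1}+\ep)\,\mathcal E .
\]
So for a fixed large $R$ and small $\ep$ there are no such eigenvalues.

\medskip
\noindent\emph{Factorization.} The eigenvalues of a boundary value problem such
as \eqref{lin} are the zeros of its entire characteristic determinant
$\Delta(\la)$, and the order of a zero is the algebraic multiplicity (see
\cite{mm}). Up to a nonvanishing entire factor, $\Delta$ can be computed as
follows. The unknowns are the values of $(\phi,\phi',\psi,\chi)$ at the
midpoints of the gaps, with $\phi'=\chi=0$ at the midpoint of a boundary gap.
The equations are the matching or boundary conditions at the spikes.

At each interior spike, introduce the unknown $\delta_j$ and replace the
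continuity of $\phi'$ by the two equations
$\phi'(y_j^\pm)=-\delta_ju''(y_j)$. Since $u''(y_j)\ne0$, this multiplies the
determinant by a nonzero constant. For the same reason we may replace the jumps
of $(\psi,\chi,\phi)$ by those of $(\tilde\psi,\tilde\chi,\tilde H)$.

For a gap $g$, let $\Delta_g(\la)$ be the determinant of the map
$(\phi,\phi')(0)\mapsto(\phi'(-r),\phi'(r))$ for solutions with
$\psi(0)=\chi(0)=0$. On a boundary gap use even $\phi$ and one end only. By
Proposition \ref{prop:lin}, $\Delta_g\neq0$ on $\Gamma$. Taking a Schur
complement, we get on $\Gamma$
\[
\Delta=C_\ep\det\widetilde\cM\,\prod_g\Delta_g,\qquad
\widetilde\cM(\la)X=\big([\tilde\psi]_j,\ [\tilde\chi]_j,\ [\tilde H]_j\big).
\]

\medskip
\noindent\emph{Counting.} Suppose that $K_1$ spikes are interior and $K_2$ are
on the boundary. Multiply the term $u^3\psi$ in the first equation of
\eqref{lin} by a factor decreasing from $1$ to $0$. By Step 1 of Proposition
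\ref{prop:lin}, no zero of $\Delta_g$ crosses $\Gamma$. At the end of this
deformation, the zeros are the Neumann eigenvalues of $\partial_y^2-1+3Vu^2$ on
the gap, or on the half-gap. By \eqref{Theta} and the min-max principle, there
is exactly one positive eigenvalue for each end that carries a spike, and it
tends to $3$. So $\prod\Delta_g$ has winding number $2K_1+K_2$.

Let $\cM$ be obtained from $\widetilde\cM$ by replacing each $[\tilde H]_j$
with
\[
\tfrac14V_i\,\nu(3-\la)\big([\tilde H]_j+\la I(\la)V_i^{-2}[\tilde\psi]_j\big).
\]
This raises the winding number of the determinant by $K_1$. The gap parameters
converge to those of the pattern, $N_0\le C|X|$, and $\nu(3-\la)=3+O(|\la|)$.
So \eqref{lin1} and \eqref{lin2} show that $\cM$ satisfies the hypotheses of
Lemma \ref{lem:wind}. Hence $\Delta$ has no zero on $\Gamma$, and the number of
its zeros inside $\Gamma$ is
\[
(2K_1+K_2)+(\ind F+N_s-k)-K_1=\ind F+N_s+K-k .
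\]
An interior cluster contributes $2(n_i-1)$ to $N_s+K-k$, and a boundary cluster
contributes $n_i-1$. This proves \eqref{index}.\qed

\begin{proof}[Proof of Corollary \ref{cor:stable}]
The number \eqref{index} vanishes for a nondegenerate pattern exactly when all
$n_i=1$ and \eqref{hess} is positive definite. Such a pattern is automatically
regular. For $k=1$ this is (a). If $k\ge2$ and all $z_i$ are equal, the
condition is $z_i>1$, which is (b).

Otherwise $z_i\in\{z,1/z\}$ with $z>1$. Two small cells give a negative
direction. Suppose that there is one small cell, of weight $\theta$, and let
$\theta'$ be the total weight of the large cells. For a given $\dot z_i$ on the
small cell, \eqref{hess} is least when the other $\dot z_i$ all equal one
number $t$. Its value is then
\[
2\theta'(z-z^{-3})\big(1-\theta'z^2/\theta\big)t^2 .
\]
This is positive only for $\theta=1$, $\theta'=1/2$ and $z<\sqrt2$. Since then
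$\Lambda=z/2+1/z$, we obtain (c).
\end{proof}

\section{Proof of Theorem \ref{thm:ani}}

(i) In the original variables put
$\mathcal H=\frac12\ep^2A_x^2-\frac12(A-A_0)^2+\frac14vA^4$. Then
\[
\mathcal H_x=A_0'\,(A-A_0)+\frac{JA^2}{4D}.
\]
As in Lemma \ref{lem:bounds}, $J$, $\int A$ and $\ep A$ are bounded. So the
last term is $O(\ep)$ in $L^1$. On compact intervals that avoid the $p_j$, the
equation gives $\ep^2A_{xx}\to0$. By interpolation $\ep A_x\to0$ there, and so
$\mathcal H\to0$. Integrating over a small interval around $p_j$ gives
$m_jA_0'(p_j)=0$.

\medskip
(ii), (iii). Extend $A_0$ and $\gamma$ by even reflection. In \eqref{ode} the
source $\ep$ becomes $\ep A_0(x)$, and $V'=\ep^3J/(\hat Du^2)$. We use long
gaps only. For a gap $[t_-,t_+]$ with midpoint $\bar t$, set
\begin{equation}\label{aniends}
V^\pm=\bar V+\int_{\bar t}^{t_\pm}
\frac{\bar J-\int_{\bar t}^x\gamma}{\hat DA_0(x)^2}\,dx,\qquad
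J^\pm=\bar J-\int_{\bar t}^{t_\pm}\gamma\pm\tfrac12m(V^\pm),
\end{equation}
and $u_0=G(\ep A_0+f_0)$. Since $A_0$ is Lipschitz,
$G(\ep A_0)=\ep A_0+O(\ep^2)$, and its $y$-derivative is $O(\ep^2)$. Thus
$|u-\ep A_0|\le C\om_1$ on the ball $\|u-u_0\|_1\le\eta$, and
$|\ep^3u^{-2}-\ep A_0^{-2}|\le C\ep\om_1/\om$.

With these bounds, the contraction argument of Proposition \ref{prop:gap}
applies unchanged. It gives a unique solution on the gap, with
$\|u-u_0\|_1=o(1)$, with \eqref{inner}, and with
$(V,J)(\pm r)=(V^\pm,J^\pm)+o(1)$. The solution is even on boundary gaps. By
uniqueness and compactness it depends continuously on the parameters.

Replace $u-\ep$ by $u-\ep A_0$ in the definition of $H$. Then
\[
H'=\ep^2A_0'(x)(u-\ep A_0)+\frac{\ep^3Ju^2}{4\hat D},
\]
and $H=O(\ep^4)$ at the midpoint. Since $\int w=\int w^3$,
\[
\ep^{-2}H(\pm r)=\pm\tfrac12m(V^\pm)A_0'(t_\pm)+o(1).
\]
If $A_0$ is constant we have instead $\hat D\ep^{-3}H(\pm r)=H^\pm+o(1)$, with
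$h=0$.

The unknowns are now $t_1<\dots<t_K$ and the values $\bar V,\bar J$, which are
$3K$ numbers in all. The rescaled matching conditions converge locally
uniformly. With $m_j=m(V_j)$, their limit is equivalent to $[V]_j=[J]_j=0$
together with
\[
A_0'(t_j)=0\ \text{ in case (ii)},\qquad
\int_{-L}^{t_j}\gamma=m_1+\dots+m_{j-1}+\tfrac12m_j\ \text{ in case (iii)}.
\]
In case (ii) we restrict $t_j$ to a small interval around $p_j$ in which $A_0'$
has no other zero.

Multiply the integral in $V^\pm$ by a parameter $\sigma\in[0,1]$. At any zero,
$\sum m_j=\int\gamma$ and the limiting flux is bounded by $\int\gamma$. Hence
$|V_i-V_j|\le C$. Each $m_j$ is at most $\int\gamma$, and one of them is at
least $\int\gamma/K$. So all $V_j$ lie in a fixed compact subset of
$(0,\infty)$. In case (iii) this also keeps the $t_j$ away from each other and
from $\pm L$. Thus the zeros stay in a compact set, and the degree does not
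depend on $\sigma$.

For $\sigma=0$, the equations $[V]_j=[J]_j=0$ determine $\bar V$ and $\bar J$
uniquely as functions of the $t_j$, with invertible Jacobian, and give
$m_j=\int\gamma/K$. The remaining equations decouple into $K$ scalar equations,
each of degree $\pm1$. So the degree is $\pm1$. For small $\ep$ the matching
conditions therefore have a solution, and the pieces fit together as in Section
8. Every limit of these solutions solves the limit equations, which gives the
stated positions.\qed

\section{Discussion}

For constant coefficients, the large steady states with a given number of
spikes, and their spectra, are governed by the function $F$ in \eqref{F}. The
number of these steady states grows exponentially with $K$, but only those in
Corollary \ref{cor:stable} are stable. In particular, two hotspots of different
heights can coexist stably if the larger one lies on the boundary. In a
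heterogeneous medium, the intrinsic attractiveness $A_0$ decides where interior
hotspots can sit. The supply $\gamma$ determines their positions when $A_0$ is
constant.

Several questions are not settled here. At a degenerate pattern, the exact
number of solutions depends on higher order terms. The index formula is proved
only for regular patterns. Each of these restrictions excludes finitely many
values of $\Lambda$. We have not tracked rates of convergence in
\eqref{profile}. Steady states of bounded amplitude, such as those studied in
\cite{lo}, and steady states whose number of spikes grows as $\ep\to0$, are
outside the classification. Finally, uniqueness and stability for variable
coefficients remain open.

\end{document}
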